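\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tn}[1]{\left|\!\left|\!\left|#1\right|\!\right|\!\right|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Convergence of the Wiener chaos scheme for BSDEs]{A short convergence proof for the simulation of BSDEs by Wiener chaos expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the convergence theorem of Briand and Labart for the scheme that solves BSDEs by Picard's iterations and Wiener chaos expansion. The scheme is compared with the exact Picard iterates in one step, and only the first Malliavin derivative has to be regular in time. We recover the four rates of the original theorem under weaker assumptions: the required smoothness grows neither with the number of iterations nor with the order of the chaos.
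\end{abstract}

\subjclass[2020]{60H10, 60H35, 65C05, 60H07}
\keywords{Backward stochastic differential equation, Wiener chaos expansion}
\maketitle

\section{Introduction}

This paper deals with the error of a numerical scheme for the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T f(u,Y_u,Z_u)\,du-\int_t^T Z_u\cdot dB_u,\qquad 0\le t\le T,
\end{equation}
driven by a $d$-dimensional Brownian motion $B$. The terminal condition $\xi$ is real and may depend on the whole path of $B$. Linear equations of this type go back to Bismut \cite{Bis}. Pardoux and Peng \cite{PP90} proved that \eqref{bsde} has a unique square integrable adapted solution $(Y,Z)$ when the data are square integrable and $f$ is Lipschitz.

Many schemes for \eqref{bsde} run backward on a time grid. Their rates were obtained by Zhang \cite{Zha} and Bouchard and Touzi \cite{BT} for functionals of a diffusion, and by Hu, Nualart and Song \cite{HNS} for terminal conditions that are smooth in the Malliavin sense. Bender and Denk \cite{BD} proposed a forward scheme, built on Picard's iterations and regressions. Briand and Labart \cite{BL} replaced the regressions by one truncated chaos expansion per iteration. With $q$ iterations, chaos of order at most $p$, $N$ time steps and $M$ samples, their main result \cite[Theorem 4.6]{BL} bounds the squared error by
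\begin{equation}\label{blbound}
\frac{A_0}{2^q}+\frac{A_1(q,k)}{(p+1)^k}+A_2(q,p)\Big(\frac TN\Big)^{2\beta_\xi\wedge1}+\frac{A_3(q,p,N)}{M},\qquad k\le p.
\end{equation}
It assumes that $f$ has $p+q-1$ bounded derivatives and that $\xi$ has $p+q$ Malliavin derivatives, all $\beta_\xi$-H\"older continuous in time. Geiss and Labart \cite{GL} extended the result to equations with jumps, with the same plan of proof. More recently, Diaz-Lozano and Di Nunno \cite{DD} and Wang, Wang and Zhang \cite{WWZ} analyzed other schemes based on chaos expansions, namely an Euler scheme and a variational scheme.

Our purpose is to prove \eqref{blbound} more simply. In \cite{BL} the approximations are studied one after the other. The truncation of the basis is thus applied to iterates that are already truncated in order, and it is estimated chaos by chaos. This requires hypercontractivity, the time regularity of all the derivatives up to order $p$ of the truncated iterates, and a computation with iterated integrals; see \cite[Sections A.2--A.4]{BL}. We need none of these three steps. Let $(Y^j,Z^j)$ be the exact Picard iterates and $F^j=\xi+\int_0^Tf(u,Y^j_u,Z^j_u)\,du$. The argument has three parts.
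\begin{itemize}
\item The two truncations together form one orthogonal projection. A single scalar recursion then bounds the error of the scheme by a variance and by the projection errors of the exact variables $F^j$.
\item The error in $N$ is controlled by $D_tF^j-D_sF^j$, whatever the value of $p$. The first order chain rule is linear in the derivative, so this increment obeys a recursion of the same form.
\item The error in $p$ is controlled by $D^kF^j$. The derivative of highest order enters the chain rule linearly, so no smoothness is lost from one iteration to the next.
\end{itemize}
As a result, $k$ derivatives of the data are enough, and $A_2$ does not depend on $p$.

Several ingredients come from earlier work. Measuring projection errors on the unprojected iterates is the usual stability and consistency argument, which Bender and Denk \cite{BD} used for their scheme. The bound on the truncation of the basis by the first derivative is a Gaussian Poincar\'e inequality, given in this form by Diaz-Lozano and Di Nunno \cite[Section 2.4]{DD}. The differentiation of Picard iterates is classical \cite{PP92,EPQ}, and estimates on $D_t-D_s$ for BSDEs appear in \cite{HNS} and \cite{BL}. The variance computation and the use of Doob's inequality follow \cite{BL}, and Proposition \ref{smooth} below is a variant of \cite[Lemma 4.10]{BL}. We prove all these facts, and take for granted only the well-posedness of \eqref{bsde} and basic It\^o and Malliavin calculus.

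Section \ref{prelim} fixes the notation and collects the tools, and Section \ref{algo} recalls the scheme. The theorem is stated and proved in Section \ref{conv}. Two standard rules of Malliavin calculus are justified in the Appendix.

\section{Preliminaries}\label{prelim}

\subsection{Definitions and notation}
We write $(\cF_t)$ for the augmented filtration of $B$ and $\E_t$ for $\E(\cdot\,|\cF_t)$. Our reference for Malliavin calculus is \cite{Nua}.
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm of a vector or a tensor, and $\|X\|_r=(\E|X|^r)^{1/r}$.
\item For a pair of processes $\Theta=(Y,Z)$ and a process $\varphi$,
\[
\|\Theta\|^2=\E\sup_{u\le T}|Y_u|^2+\E\int_0^T|Z_u|^2du,\qquad
[\varphi]=\Big\|\int_0^T|\varphi_u|\,du\Big\|_2 .
\]
The first norm is the one denoted by $\|\cdot\|_{\mathrm L^2}$ in \cite{BL}.
\item $H=L^2([0,T];\R^d)$, and $B(g)=\int_0^Tg\cdot dB$ for $g\in H$.
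\item $\D^{k,2}$ is the usual Sobolev space, and $\LL^{k,2}=L^2([0,T];\D^{k,2})$. The tensor of the Malliavin derivatives of order $l$ at $\bt=(t_1,\dots,t_l)$ is $D^l_\bt F$. Statements about derivatives hold for almost all values of the time variables.
\item $\|F\|_{k,r}=\sum_{l=1}^k\esssup_\bt\|D^l_\bt F\|_r$.
\end{itemize}
Throughout, $\xi\in L^2(\cF_T)$, and $f$ is a bounded Borel function such that
\[
|f(u,y,z)-f(u,y',z')|\le L_f(|y-y'|+|z-z'|).
\]
We put
\[
\kappa=L_f\sqrt{T(T+1)},\qquad R_q=\sum_{j=0}^{q-1}(4\kappa)^j .
\]
For an interval $J\subset[0,T]$ of length $|J|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
L_f\big[\ind_J(|Y|+|Z|)\big]\le\kappa\sqrt{|J|/T}\;\|(Y,Z)\| .
\end{equation}

\subsection{Wiener chaos expansion}
Let $h=T/N$. Let $g_1,\dots,g_{dN}$ be the products of the functions $h^{-1/2}\ind_{](i-1)h,ih]}$, $1\le i\le N$, with the canonical vectors of $\R^d$, and complete them into an orthonormal basis $(g_i)_{i\ge1}$ of $H$. The orthogonal projection $\pi_N$ onto the span of $g_1,\dots,g_{dN}$ averages a function over each cell of the grid.

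Define the Hermite polynomials by $e^{xt-t^2/2}=\sum_mK_m(x)t^m$. For a sequence $n=(n_i)$ of nonnegative integers with $|n|=\sum_in_i<\infty$, set
\[
\Phi_n=\prod_i\sqrt{n_i!}\,K_{n_i}(B(g_i)).
\]
These variables form an orthonormal basis of $L^2(\cF_T)$. We denote by $\cC_p$ the orthogonal projection that keeps the indices with $|n|\le p$; it does not depend on the basis $(g_i)$. We denote by $\cC_p^N$ the one that keeps the indices in
\[
\Lambda=\{n:\ |n|\le p,\ n_i=0\text{ for all }i>dN\},\qquad \#\Lambda=\binom{dN+p}{p}.
\]
The first bound below is classical (see \cite{BL,GL}), and the second is the one of \cite{DD}.

\begin{lem}\label{trunc}
Let $1\le k\le p$ and $F\in\D^{k,2}$. Then
\begin{align}
\|F-\cC_pF\|_2^2&\le\frac{k^k}{(p+1)^k}\,\E\|D^kF\|^2_{H^{\otimes k}},\label{truncp}\\
\|\cC_pF-\cC_p^NF\|_2^2&\le\E\|DF-\pi_NDF\|_H^2\le T\esssup_{|t-s|\le h}\|D_tF-D_sF\|_2^2.\label{truncN}
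\end{align}
Moreover, $\cC_p^NF\to\cC_pF$ in $L^2$ as $N\to\infty$, for every $F\in L^2(\cF_T)$.
\end{lem}

\begin{proof}
Write $F=\sum_nc_n\Phi_n$. Since $K_m'=K_{m-1}$, differentiating $\Phi_n$ in the direction $g_i$ lowers $n_i$ by one and produces a factor $\sqrt{n_i}$. Hence
\[
\E\|D^kF\|^2_{H^{\otimes k}}=\sum_nc_n^2\prod_{i=0}^{k-1}(|n|-i),\qquad
\E\|DF-\pi_NDF\|_H^2=\sum_nc_n^2\sum_{i>dN}n_i .
\]
If $|n|>p$, each factor $|n|-i$ is at least $p+2-k\ge(p+1)/k$. This gives \eqref{truncp}. If $|n|\le p$ and $n\notin\Lambda$, then $\sum_{i>dN}n_i\ge1$. This gives the first inequality in \eqref{truncN}, and the second is Jensen's inequality on each cell. For the last claim, apply the first inequality in \eqref{truncN} to $\cC_pF\in\D^{1,2}$, and recall that $\pi_Ng\to g$ for every $g\in H$.
\end{proof}

\subsection{The linear equation and its derivatives}
Let $F\in L^2(\cF_T)$, and let $\varphi$ be a progressively measurable square integrable process. We define $S(F,\varphi)=(Y,Z)$ by
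\[
Y_u=\E_uF-\int_0^u\varphi_v\,dv,\qquad F=\E F+\int_0^TZ_u\cdot dB_u .
\]
The map $S$ is linear in $(F,\varphi)$, and it acts componentwise on tensor valued data. If $F\in\D^{1,2}$, then $Z_u=\E_uD_uF$ by the Clark--Ocone formula. Doob's inequality and the It\^o isometry give $\|S(F,0)\|^2\le5\|F\|_2^2$, so that
\begin{equation}\label{S2}
\|S(F,\varphi)\|\le3\|F\|_2+[\varphi].
\end{equation}
For $r\ge2$, the inequalities of Doob and Burkholder--Davis--Gundy give
\begin{equation}\label{Sr}
\Big\|\sup_u|Y_u|+\Big(\int_0^T|Z_u|^2du\Big)^{1/2}\Big\|_r\le C_r\Big\||F|+\int_0^T|\varphi_u|\,du\Big\|_r .
\end{equation}
We also use two standard rules of differentiation, whose proofs are recalled in the Appendix.

\begin{lem}\label{commute}
If $F\in\D^{k,2}$ and $\varphi\in\LL^{k,2}$, then $S(F,\varphi)\in\LL^{k,2}$ and, for $1\le l\le k$,
\[
D^l_\bt S(F,\varphi)=\ind_{[\max\bt,\,T]}\,S(D^l_\bt F,D^l_\bt\varphi).
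\]
\end{lem}

\begin{lem}\label{chain}
Let $U$ be a random vector with components in $\D^{k,2}$, such that $\|D^lU\|_{H^{\otimes l}}$ has moments of all orders for $1\le l<k$. If $\phi\in C_b^k$, then $\phi(U)\in\D^{k,2}$ and, for $1\le l\le k$,
\[
D^l_\bt\phi(U)=\sum_{\{\sigma_1,\dots,\sigma_m\}}\nabla^m\phi(U)\big(D^{|\sigma_1|}_{\bt_{\sigma_1}}U,\dots,D^{|\sigma_m|}_{\bt_{\sigma_m}}U\big).
\]
The sum runs over the partitions of $\{1,\dots,l\}$, and $\bt_\sigma=(t_i)_{i\in\sigma}$.
\end{lem}

\section{Description of the algorithm}\label{algo}

\subsection{Approximation procedure}
From now on, $\Theta=(Y,Z)$ is the solution of \eqref{bsde}. Its Picard iterates $\Theta^j=(Y^j,Z^j)$ are given by $\Theta^0=0$ and
\begin{equation}\label{picard}
f^j_u=f(u,\Theta^j_u),\qquad F^j=\xi+\int_0^Tf^j_u\,du,\qquad \Theta^{j+1}=S(F^j,f^j).
\end{equation}
More generally, let $P$ be one of the projections $\mathrm{Id}$, $\cC_p$, $\cC_p^N$. We set
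\[
\Theta_P^0=0,\qquad\Theta_P^{j+1}=S(PF_P^j,f_P^j),
\]
where $f^j_P$ and $F^j_P$ are built from $\Theta^j_P$ as in \eqref{picard}. For the three choices of $P$, the pair $\Theta_P^q$ is written $\Theta^q$, $\Theta^{q,p}$ and $\Theta^{q,p,N}$, respectively.

\subsection{Monte Carlo approximation of the coefficients}
The scheme replaces the coefficients $\E(F\Phi_n)$ of $\cC_p^NF$ by empirical means. Let $B^{j,m}$, $j\ge0$, $1\le m\le M$, be independent Brownian motions, independent of $B$. Set $\hat\Theta^0=0$, and build $\hat f^j$ and $\hat F^j$ from $\hat\Theta^j$ as in \eqref{picard}. Once the samples of the steps before $j$ are fixed, $\hat F^j$ is a functional of the path $B$, and we put
\begin{equation}\label{scheme}
\cC_p^{N,M}\hat F^j=\sum_{n\in\Lambda}\Big(\frac1M\sum_{m=1}^M(\hat F^j\Phi_n)(B^{j,m})\Big)\Phi_n,\qquad
\hat\Theta^{j+1}=S(\cC_p^{N,M}\hat F^j,\hat f^j).
\end{equation}
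The map $S$ and the projections act on the variable $B$, with the samples frozen. The norms integrate over $B$ and over the samples.

The pair $\hat\Theta^q$ is $(Y^{q,p,N,M},Z^{q,p,N,M})$ of \cite[(3.11)]{BL}. As in the error analysis of \cite[Section 4.4]{BL}, each step uses an i.i.d.\ sample of the current variable, independent of the path on which the expansion is evaluated. The closed formulas that make \eqref{scheme} computable are in \cite[Proposition 2.7]{BL}; they play no role in the proof.

\section{Convergence results}\label{conv}

We use two hypotheses. The second one is that of \cite{BL}, written in the basis $(\Phi_n)$.

\begin{hyp}[Hypothesis $\mathcal R_k$]
The function $f$ is of class $C^k$ in $(y,z)$, with derivatives bounded on $[0,T]\times\R^{1+d}$. The variable $\xi$ belongs to $\D^{k,2}$, and $\|\xi\|_{k,r}<\infty$ for all $r\ge2$. There are constants $K_\xi,\beta_\xi>0$ such that
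\[
\|D_t\xi-D_s\xi\|_2\le K_\xi|t-s|^{\beta_\xi}.
\]
\end{hyp}

\begin{hyp}[Hypothesis $\mathcal H^3_{p,N}$]
The sum $V_{p,N}(\xi)=\sum_{n\in\Lambda}\operatorname{Var}(\xi\Phi_n)$ is finite.
\end{hyp}

\begin{thm}\label{main}
Let $q,N,M\ge1$ and $1\le k\le p$. Under $\mathcal R_k$ and $\mathcal H^3_{p,N}$,
\[
\|\Theta-\hat\Theta^q\|^2\le\frac{A_0}{2^q}+\frac{A_1(q,k)}{(p+1)^k}+A_2(q)\Big(\frac TN\Big)^{2\beta_\xi\wedge1}+\frac{A_3(q,p,N)}{M}.
\]
With $C_0$ and $C_1(q,k)$ from Propositions \ref{pic} and \ref{smooth}, the constants are $A_0=2C_0$ and
\begin{align*}
A_1(q,k)&=18R_q^2\,k^kC_1(q,k),\\
A_2(q)&=18R_q^4\,T^{1-(2\beta_\xi\wedge1)}\big(K_\xi T^{\beta_\xi}+R_q\|\xi\|_{1,2}\big)^2,\\
A_3(q,p,N)&=36R_q^2\Big(V_{p,N}(\xi)+T^2\|f\|_\infty^2\binom{dN+p}{p}\Big).
\end{align*}
If $\mathcal H^3_{p,N}$ holds for all $p$ and $N$, then, even without $\mathcal R_k$,
\[
\lim_{q\to\infty}\lim_{p\to\infty}\lim_{N\to\infty}\lim_{M\to\infty}\|\Theta-\hat\Theta^q\|^2=0 .
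\]
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 4.6]{BL} imply ours. There $f$ is bounded together with its derivatives up to order $p+q-1\ge k$, and $\xi$ satisfies $\mathcal H^3_{p,N}$ and a condition $\mathcal H_{p+q}$. This condition asks that $\|\xi\|_{p+q,r}<\infty$ for all $r$, and that the derivatives of $\xi$ up to order $p+q$ be $\beta_\xi$-H\"older continuous in each time variable, in every $L^r$. Of these H\"older conditions, $\mathcal R_k$ keeps only the first derivative and $r=2$.
\end{rem}

\begin{rem}
The constant $A_3$ printed in \cite[Proposition 4.17]{BL}, which is computed for $d=1$, contains $\sum_{i\le p}\binom Ni$ in place of $\binom{dN+p}p$. That sum counts only the indices with all $n_i\le1$. The full count is the correct one: for $\xi=0$ and $f\equiv1$, the mean square error on $Y_T$ equals $T^2(\#\Lambda-1)/M$.

For $d=1$ the bound also holds with the printed count. Indeed, the ratio of the two counts tends to $1$ as $N\to\infty$, and the excess for the finitely many $N$ where it exceeds $2$ can be moved into a constant $A_2(q,p)$. Since $R_q^2\le2\sum_{j<q}(32\kappa^2)^j$, the dependence of $A_3$ on $q$ is also the one given in \cite{BL}.
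\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
We combine the four propositions proved below. By Proposition \ref{pic}, Proposition \ref{stab} with $P=\mathrm{Id}$, and Pythagoras' theorem,
\[
\|\Theta-\hat\Theta^q\|^2\le\frac{2C_0}{2^q}+18R_q^2\max_{j<q}\Big(\|F^j-\cC_pF^j\|_2^2+\|\cC_pF^j-\cC_p^NF^j\|_2^2+\frac{v_{p,N}}M\Big).
\]
The first term in the parentheses is bounded by \eqref{truncp} and Proposition \ref{smooth}, which gives $A_1$. For the second, Proposition \ref{holder} shows that, when $|t-s|\le T/N$,
\[
\|D_tF^j-D_sF^j\|_2\le R_q\big(K_\xi T^{\beta_\xi}+R_q\|\xi\|_{1,2}\big)N^{-(\beta_\xi\wedge\frac12)},
\]
and \eqref{truncN} gives $A_2$. The third term gives $A_3$.

For the limits we use only Propositions \ref{pic} and \ref{stab}. The choice $P=\cC_p^N$ shows that $\hat\Theta^q\to\Theta^{q,p,N}$ as $M\to\infty$. Letting $M\to\infty$ for the two other choices of $P$, we get
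\[
\|\Theta^{q,p,N}-\Theta^q_P\|\le3R_q\max_{j<q}\|(P-\cC_p^N)F_P^j\|_2 .
\]
Now let $N\to\infty$ and use the last claim of Lemma \ref{trunc}. The choice $P=\cC_p$ gives $\Theta^{q,p,N}\to\Theta^{q,p}$. The choice $P=\mathrm{Id}$ then gives $\|\Theta^{q,p}-\Theta^q\|\le3R_q\max_{j<q}\|F^j-\cC_pF^j\|_2$, which tends to $0$ as $p\to\infty$. Finally, $\Theta^q\to\Theta$ as $q\to\infty$.
\end{proof}

\subsection{Picard's iterations}
This estimate is classical \cite{EPQ}.

\begin{prop}\label{pic}
For $q\ge1$ we have $\|\Theta-\Theta^q\|^2\le C_02^{-q}$, where $C_0$ depends only on $T$, $L_f$, $\|\xi\|_2$ and $\|f(\cdot,0,0)\|_{L^2(0,T)}$.
\end{prop}

\begin{proof}
Put $\gamma=1+4L_f^2$, $x_j=\E\int_0^Te^{\gamma u}|\Theta^j_u-\Theta_u|^2du$ and $\delta^j_u=f^j_u-f(u,\Theta_u)$. Let $(y,z)=\Theta^{j+1}-\Theta=S(\int_0^T\delta^j_u\,du,\delta^j)$. It\^o's formula for $e^{\gamma u}y_u^2$ and the bound $|\delta^j|^2\le2L_f^2|\Theta^j-\Theta|^2$ give
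\[
\E\int_0^Te^{\gamma u}(\gamma y_u^2+|z_u|^2)\,du\le2\,\E\int_0^Te^{\gamma u}y_u\delta_u^j\,du\le4L_f^2\,\E\int_0^Te^{\gamma u}y_u^2\,du+\frac{x_j}2 .
\]
Thus $x_{j+1}\le x_j/2$. By \eqref{S2},
\[
\|\Theta^q-\Theta\|^2\le16[\delta^{q-1}]^2\le32TL_f^2\,x_{q-1}\le64TL_f^2\,x_0\,2^{-q}.
\]
Finally, $x_1\le x_0/2$ and the triangle inequality give $x_0\le16\,\E\int_0^Te^{\gamma u}|\Theta^1_u|^2du$, which \eqref{S2} bounds in terms of the stated quantities.
\end{proof}

\subsection{Monte Carlo error and propagation of the errors}
The next proposition is the only place where the scheme itself is studied. It needs no differentiability.

\begin{prop}\label{stab}
Assume $\mathcal H^3_{p,N}$ and put $v_{p,N}=2V_{p,N}(\xi)+2T^2\|f\|_\infty^2\#\Lambda$. For $P\in\{\mathrm{Id},\cC_p,\cC_p^N\}$,
\[
\|\hat\Theta^q-\Theta_P^q\|^2\le9R_q^2\Big(\max_{j<q}\|(P-\cC_p^N)F_P^j\|_2^2+\frac{v_{p,N}}M\Big).
\]
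\end{prop}

\begin{proof}
Condition on the samples of the steps before $j$. The empirical mean in \eqref{scheme} is then an unbiased estimator of the coefficient of $\Phi_n$ in $\hat F^j$. Since $|\hat F^j-\xi|\le T\|f\|_\infty$ and $\|\Phi_n\|_2=1$, its variance is at most $\frac2M(\operatorname{Var}(\xi\Phi_n)+T^2\|f\|^2_\infty)$. The $\Phi_n$ are orthonormal and independent of the samples, so
\[
\|(\cC_p^{N,M}-\cC_p^N)\hat F^j\|_2^2\le v_{p,N}/M .
\]

Let $\eta^2$ be the quantity in parentheses in the statement, and let $e_j=\|\hat\Theta^j-\Theta^j_P\|$. By \eqref{cs}, $\|\hat F^j-F_P^j\|_2\le[\hat f^j-f^j_P]\le\kappa e_j$. For $j<q$, write
\[
\cC_p^{N,M}\hat F^j-PF_P^j=\cC_p^N(\hat F^j-F_P^j)+(\cC_p^{N,M}-\cC_p^N)\hat F^j-(P-\cC_p^N)F_P^j .
\]
The first term has norm at most $\kappa e_j$. The second lies in the range of $\cC_p^N$ and the third is orthogonal to this range, so together they have norm at most $\eta$. The linearity of $S$ and \eqref{S2} give
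\[
e_{j+1}\le3(\kappa e_j+\eta)+\kappa e_j=4\kappa e_j+3\eta .
\]
Since $e_0=0$, we obtain $e_q\le3R_q\eta$.
\end{proof}

\subsection{Error due to the order of the chaos}
In view of \eqref{truncp}, we need a bound on $D^kF^j$.

\begin{prop}\label{smooth}
Assume $\mathcal R_k$. Then $F^j\in\D^{k,2}$ and $f^j\in\LL^{k,2}$ for every $j$. Moreover,
\[
\max_{j<q}\E\|D^kF^j\|^2_{H^{\otimes k}}\le C_1(q,k),
\]
where $C_1(q,k)$ depends only on $q$, $k$, $d$, $T$, $\|\xi\|_{k,2k^{q-1}}$ and the bounds on the derivatives of $f$ of orders $1$ to $k$.
\end{prop}

\begin{proof}
Let $\tn{\cdot}_r$ be the $L^r$ norm with respect to the probability and to the Lebesgue measure in all the free time variables. The constants $C$ depend on $r$, $k$, $d$, $T$ and the derivatives of $f$. We prove by induction on $j$ that $f^j\in\LL^{k,2}$ and that
\[
\mu_j(r)=\sum_{l=1}^k\tn{\,|D^l_\bt\xi|+\int_0^T|D^l_\bt f^j_u|\,du\,}_r<\infty\qquad\text{for all }r\ge2 .
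\]
This implies that $F^j\in\D^{k,2}$, with $\tn{D^l_\bt F^j}_r\le\mu_j(r)$ for $1\le l\le k$.

The process $f^0$ is deterministic, so $\mu_0(r)\le C\|\xi\|_{k,r}$. Suppose that the claim holds for $j$. Lemma \ref{commute} and \eqref{Sr} show that $\Theta^{j+1}\in\LL^{k,2}$ and
\begin{equation}\label{top}
\tn{\,\sup_u|D^l_\bt Y^{j+1}_u|+\Big(\int_0^T|D^l_\bt Z^{j+1}_u|^2du\Big)^{1/2}}_r\le C\mu_j(r),\qquad1\le l\le k .
\end{equation}
For $l<k$, Lemma \ref{commute} and the Clark--Ocone formula also give $|D^l_\bt Z^{j+1}_u|\le\E_u|D^{l+1}_{(\bt,u)}F^j|$. With $u$ now a free variable, Jensen's inequality for $Z^{j+1}$ and \eqref{top} for $Y^{j+1}$ yield
\begin{equation}\label{low}
\tn{D^l_\bt\Theta_u^{j+1}}_r\le C\mu_j(r),\qquad1\le l<k .
\end{equation}

Hence Lemma \ref{chain} applies to $f^{j+1}_u=f(u,\Theta_u^{j+1})$ for almost every $u$. In the formula for $D^l_\bt f^{j+1}_u$, the partition with one block gives a term bounded by $C|D^l_\bt\Theta^{j+1}_u|$, which we estimate by \eqref{top}. Every other term is bounded by $C$ times a product of at most $k$ derivatives of $\Theta_u^{j+1}$, each of order less than $k$. We estimate it by H\"older's inequality and \eqref{low} with exponent $kr$. Therefore
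\[
\tn{\Big(\int_0^T|D^l_\bt f_u^{j+1}|^2du\Big)^{1/2}}_r\le C\big(1+\mu_j(kr)\big)^k,\qquad1\le l\le k .
\]
It follows that $f^{j+1}\in\LL^{k,2}$ and $\mu_{j+1}(r)\le C(1+\mu_j(kr))^k$, which completes the induction. Iterating the last inequality bounds $\mu_j(2)$ in terms of $\mu_0(2k^j)$, and this gives $C_1(q,k)$.
\end{proof}

\subsection{Error due to the finite basis}
In view of \eqref{truncN}, it remains to bound the increments of the first derivative of $F^j$.

\begin{prop}\label{holder}
Assume $\mathcal R_1$. For $j<q$ and almost all $s<t$,
\[
\|D_tF^j-D_sF^j\|_2\le R_q\|D_t\xi-D_s\xi\|_2+R_q^2\sqrt{(t-s)/T}\;\|D_s\xi\|_2 .
\]
\end{prop}

\begin{proof}
The derivatives exist by Proposition \ref{smooth}. Put $\Delta=D_t-D_s$, $\tau=\sqrt{(t-s)/T}$ and
\[
a_j=\|D_s\xi\|_2+[D_sf^j],\qquad b_j=\|\Delta\xi\|_2+[\Delta f^j].
\]
Then $\|D_sF^j\|_2\le a_j$ and $\|\Delta F^j\|_2\le b_j$, while $a_0=\|D_s\xi\|_2$ and $b_0=\|\Delta\xi\|_2$. By \eqref{S2}, the pairs $U=S(D_sF^j,D_sf^j)$ and $W=S(\Delta F^j,\Delta f^j)$ satisfy $\|U\|\le4a_j$ and $\|W\|\le4b_j$. Lemma \ref{commute} and the linearity of $S$ give
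\[
D_s\Theta^{j+1}=\ind_{[s,T]}U,\qquad\Delta\Theta^{j+1}=\ind_{[t,T]}W-\ind_{[s,t[}\,U .
\]
By the chain rule,
\[
D_sf_u^{j+1}=\nabla f(u,\Theta_u^{j+1})\,D_s\Theta_u^{j+1},\qquad
\Delta f_u^{j+1}=\nabla f(u,\Theta_u^{j+1})\,\Delta\Theta_u^{j+1}.
\]
Since $|\partial_yf|$ and $|\nabla_zf|$ are at most $L_f$, inequality \eqref{cs} yields
\[
a_{j+1}\le a_0+4\kappa a_j,\qquad b_{j+1}\le b_0+4\kappa b_j+4\kappa\tau a_j .
\]
The first recursion gives $a_j\le R_{j+1}a_0$, hence $4\kappa a_j\le R_qa_0$ for $j\le q-2$. The second then gives $b_j\le R_q(b_0+\tau R_qa_0)$ for $j\le q-1$, which is the claim.
\end{proof}

\appendix
\section{Technical results of Section \ref{prelim}}

\subsection{Proof of Lemma \ref{commute}}
By linearity we may treat $S(0,\varphi)$ and $S(F,0)$ separately. For the first, $D^l$ commutes with the time integral. Moreover, since $\varphi_v$ is $\cF_v$-measurable, $D^l_\bt\varphi_v$ is $\cF_v$-measurable and vanishes for $v<\max\bt$. This gives the formula.

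For the second, take first $F=\mathcal E(g):=\exp(B(g)-\frac12\|g\|_H^2)$ with $g\in H$. Then
\[
D^l_\bt F=g(t_1)\otimes\dots\otimes g(t_l)\,F,\qquad S(F,0)_u=(1,g(u))\,\mathcal E(g\ind_{[0,u]}).
\]
At time $u$, both sides of the formula equal $\ind_{\{\max\bt\le u\}}\,g(t_1)\otimes\dots\otimes g(t_l)\otimes S(F,0)_u$. The variables $\mathcal E(g)$ span a dense subspace of $\D^{k,2}$. By \eqref{S2}, the right-hand side of the formula is continuous from $\D^{k,2}$ to $L^2(\Omega\times[0,T]^{l+1})$. Since $D^l$ is closed, the lemma follows. \qed

\subsection{Proof of Lemma \ref{chain}}
Let $(Q_t)$ be the Ornstein--Uhlenbeck semigroup, and put
\[
U_\nu=Q_{1/\nu}\,\E\big(U\,|\,B(g_1),\dots,B(g_\nu)\big).
\]
This is a smooth function of finitely many Gaussian variables, so the formula for $\phi(U_\nu)$ is the ordinary Fa\`a di Bruno formula. The chaos expansion shows that $U_\nu\to U$ in $\D^{k,2}$. The derivative $D^lU_\nu$ is obtained from $D^lU$ by applying an orthogonal projection of $H^{\otimes l}$, a conditional expectation and $e^{-l/\nu}Q_{1/\nu}$. These three maps are contractions of $L^r(\Omega;H^{\otimes l})$. For $1\le l<k$, the sequence $D^lU_\nu$ is thus bounded in every $L^r$, and so it converges to $D^lU$ in every $L^r$. Also, $\nabla^m\phi(U_\nu)$ is bounded and converges in probability to $\nabla^m\phi(U)$. Hence each term of the formula converges in $L^2(\Omega;H^{\otimes l})$, and the closedness of $D^l$ gives the lemma. \qed

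\end{document}
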